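# Steady merger and the ends of hollow vortex branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Walsh and Wheeler constructed global curves of steady hollow vortices and proved that one of several degeneracies must occur along each. We show that, apart from degeneration of the conformal moduli and two alternatives specific to rotating frames, the only possible singularity is tangential self-contact of an analytic vortex boundary. We then decide what happens in their two non-explicit examples. The stationary tripole ends in such a self-contact. The co-rotating pair exists for every conformal modulus and converges to an explicit single rotating vortex pinched at its centre. This proves the steady merger found numerically by Nelson, Krishnamurthy and Crowdy.

## 1. Introduction

### The problem

We use the model of [CWW, NKC]. Let $D$ be the exterior of $M\ge2$ disjoint closed discs. Let $f(\zeta)=\zeta+O(1/\zeta)$ be holomorphic in $D$, and injective and $C^1$ on $\overline D$ with $f'\neq0$. The fluid occupies $f(D)$. The vortex cores have boundaries $\Gamma_k$, perimeters $L_k$ and areas $A_k$. The complex potential $w$ has a single-valued derivative $w_z=O(1/z)$, continuous up to the boundary.

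The frame translates with speed $c$ or rotates with angular velocity $\Omega$, where $c\Omega=0$. The relative velocity $\overline{w_z+i\Omega\bar z-c}$ must be tangent to $\Gamma_k$, with constant signed speed $q_k\ne0$. Put $V=i(w_z-c)$, and let $n$ be the unit normal pointing into the fluid. The boundary conditions become
$$V=q_k\bar n+\Omega\bar z\qquad\text{on }\Gamma_k.\tag{1}$$
We call a solution a *configuration*. With $\ell$ the counterclockwise arclength, we have $\bar n\,dz=i\,d\ell$. The circulations are therefore
$$\gamma_k=-i\oint_{\Gamma_k}V\,dz=q_kL_k+2\Omega A_k.\tag{2}$$

### Previous results

Chen, Walsh and Wheeler [CWW, Theorem 1.5] continue each non-degenerate point vortex equilibrium to a continuous curve of configurations, indexed by $s>0$. The discs have centres $\zeta_k$ and a common radius $\rho$. One circulation is fixed, and a subset $\lambda$ of the parameters $(\gamma_k,\zeta_k,c,\Omega)$ varies. They prove that
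$$\limsup_{s\to\infty}\,(N_{\rm c}+N_{\rm v}+|\lambda|)=\infty,\tag{3}$$
where $N_{\rm v}=\max_k(|q_k|+|q_k|^{-1})$ and
$$N_{\rm c}=\sup_{\partial D}|f'|+\sup_{\zeta\ne\zeta'\in\partial D}\frac{|\zeta-\zeta'|}{|f(\zeta)-f(\zeta')|}+\frac1{\min_{j\ne k}\operatorname{dist}(\Gamma_j,\Gamma_k)}.$$

Their two non-explicit examples also satisfy (3). Both are *symmetric*, meaning that $f$ and $V$ are odd and real on the real axis.

* **The pair** [CWW, Theorem 1.1] has centres $\pm1$, circulations $1,1$, and $q_1=q_2=q$. The varying parameter is $\lambda=\Omega$, starting at $\lambda_0=1/(4\pi)$. Three alternatives remain: $N_{\rm c}$ is unbounded, $N_{\rm v}$ is unbounded, or both $\Omega$ and the excess angular momentum are unbounded.
* **The tripole** [CWW, Theorem 1.2] has centres $1,0,-1$, with $c=\Omega=0$ and $\gamma_1=\gamma_3=2$. Here $\lambda=\gamma_2$ and $\lambda_0=-1$. Either $N_{\rm c}$ or $N_{\rm v}$ is unbounded.

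To my knowledge these are the best results on the ends of the curves. Oikonomou and Walsh [OW] obtain the same alternatives for periodic configurations. The recent existence theory in [KTC] is perturbative and concerns a single vortex.

Nelson, Krishnamurthy and Crowdy [NKC] gave numerical evidence that the pair has the same limit as the family of single two-fold symmetric rotating vortices. These single vortices, called *H-states*, are known explicitly [CNK]. In [CWW] the numerics are read as suggesting that both $N_{\rm c}$ and $N_{\rm v}$ blow up.

### New results

A *pinched configuration* is a solution of (1), with all $q_k\neq0$, such that:

* $f$ and $V\circ f$ extend holomorphically across $\partial D$;
* $f'\ne0$ on $\overline D$, and $f$ is injective in $D$;
* the $\Gamma_k$ are mutually disjoint, but at least one touches itself tangentially.

**Theorem A (general curves).** Along each of the curves above, one of the following holds on $s\ge1$.

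1. The circular domain degenerates: $\rho$ or the gap between two discs has infimum $0$, or the centres are unbounded.
2. The curve is of rotating type and $|\Omega|+\max_k|q_k|^{-1}$ is unbounded.
3. The quantities $|\lambda|$, $N_{\rm v}$, $1/|f'|$ and every derivative of $f$ are bounded. Along a sequence $s\to\infty$, the curve converges smoothly to a pinched configuration.

Thus corners, cusps and infinite boundary speeds are never independent alternatives. For translating and stationary curves, neither are stagnation, unbounded wave speed or unbounded circulation.

**Theorem B (steady merger).** The curve of pairs has the following properties.

(a) $\rho(s)\to1$ as $s\to\infty$. In particular, a co-rotating pair exists for every $\rho\in(0,1)$.

(b) Along the upper half of $\Gamma_1$, from the outer tip to the inner tip, $|z|$ strictly decreases, and $\operatorname{Im}z$ first increases and then decreases. The curvature exceeds $-\Omega/q$.

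(c) As $s\to\infty$,
$$f\to f_*(\zeta)=\frac{9\pi\cot\big(\pi/(2\zeta)\big)}{10+8\cos(\pi/\zeta)},\qquad q\to\frac{14}{9\pi^2},\qquad \Omega\to\frac{40}{27\pi^3}.$$
The convergence of $f$ is locally uniform in $\{|\zeta\pm1|>1\}$. With $f_*(0):=0$, we also have $f(1+\rho e^{i\theta})\to f_*(1+e^{i\theta})$ uniformly in $\theta$, and smoothly away from $\theta=\pi$.

The limit is the two-fold H-state whose boundary touches itself at the origin. Of the three alternatives in [CWW, Theorem 1.1], only the first occurs. In particular, the boundary speed does not degenerate.

**Theorem C (tripole).** On $s\geq1$, the radius of the tripole stays in a compact subset of $(0,\frac12)$. Hence alternative 3 of Theorem A holds: a core pinches.

We do not claim uniqueness of the pair for a given $\rho$, and we do not determine which core of the tripole pinches.

**Sources of ideas.** Riccati equations and quadratic differentials are familiar tools for boundary conditions of type (1); see [T, ABKT]. Monotonicity along branches of vortex patches appears in [HMW, GH]. Our identification of the limit is in the spirit of Okamoto's uniqueness theorem for Crapper waves [O]. The main new tool is the compactness statement in Proposition 2.

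## 2. Local compactness

Write $B_r=\{|t|<r\}$, $B_r^+=B_r\cap\{\operatorname{Im}t>0\}$ and $I=(-1,1)$. Besides Koebe's distortion theorem, we use two classical facts.

**(P)** [P, Corollary 4.18]. Let $g$ be univalent in the unit disc, and let a boundary arc have harmonic measure at least $\alpha>0$ from $t$. Then some curve from $t$ to the arc has an image of length at most $C(\alpha)\operatorname{dist}(g(t),\partial g(B_1))$.

**(T)** (Two-constants theorem.) Uniformly bounded holomorphic functions on $B_1^+$ that tend to zero uniformly on a fixed subinterval of $I$ tend to zero locally uniformly.

A *patch with bound $K$* is a triple $(z,\phi,\beta)$ with $\beta\in\mathbb R$ and $|z|,|\phi|,|\beta|\le K$, such that:

* $z$ and $\phi$ are holomorphic in $B_1^+$, and $z$ is injective there;
* $z,z',\phi$ extend continuously to $I$;
* on $I$ we have $z'\ne0$ and $\phi=\bar n+\beta\bar z$, where $n=iz'/|z'|$.

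Set $d(t)=|z'(t)|\operatorname{Im}t$.

**Lemma 1.** For a patch, $z$ extends meromorphically to $B_1$, with no poles on $I$. Moreover $z'=a^2$ with $a$ meromorphic in $B_1$, and
$$\phi(t)=\beta\,\overline{z(\bar t)}-i\,\overline{a(\bar t)}/a(t).\tag{4}$$
There are $\delta,C>0$, depending only on $K$, such that
$$t\in B_{1/4}^+,\ d(t)\le\delta\quad\Longrightarrow\quad |z(\bar t)|\le C,\quad |z'(\bar t)|\le C|z'(t)|.\tag{5}$$

*Proof.* On $I$ we have $\bar n^2=-\overline{z'}/z'$. Hence $\bar z$ solves the Riccati equation
$$S'=-(\phi-\beta S)^2z'.\tag{6}$$
Picard iteration in small closed half-discs extends it to a holomorphic solution $S$ on the upper side of $I$. A Riccati equation reduces to a linear system, so $S$ continues meromorphically to $B_1^+$.

Choose $a=\sqrt{z'}$ in $B_1^+$, and for $t\in B_1^+$ define
$$z(\bar t)=\overline{S(t)},\qquad a(\bar t)=\overline{i(\phi-\beta S)(t)\,a(t)}.$$
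Both definitions match the original functions on $I$. This gives the extensions and (4).

Now let $t=x+iy\in B^+_{1/4}$. Apply (P) in $B_1^+$ to the interval $[x+y,x+2y]$ if $x\ge0$, and to $[x-2y,x-y]$ otherwise. Its harmonic measure from $t$ is bounded below by an absolute constant. We obtain a curve from that interval to $t$ whose image has length at most $Cd(t)$. On this curve $|S|\le K$ initially, and $|dS|\le K^2(1+|S|)^2|dz|$. If $d(t)$ is small, it follows that $|S(t)|\le K+1$. Together with (6), this gives (5). ∎

We will use the following observation repeatedly.

**(O)** If $g$ is meromorphic and $g'$ is the square of a meromorphic function, then all local degrees of $g$ are odd. If $g$ is also injective on the upper side of a point of $\mathbb R\cup\{\infty\}$, its local degree there is at most $2$, and hence equals $1$.

**Proposition 2.** Let $(z_j,\phi_j,\beta_j)$ be patches with a common bound. Suppose that $z_j$ converges locally uniformly in $B_1^+$ to a nonconstant function. Then there is $r>0$ such that, for large $j$, the functions $z_j$, $1/z_j'$ and $\phi_j$ are holomorphic and uniformly bounded in $B_r$.

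*Proof.* Let $E_j=\{t\in B^+_{1/4}:d_j(t)>\delta\}$. It suffices to show that $E_j$ eventually avoids a fixed disc about $0$. Indeed, (5) then bounds $z_j$ on that disc, so $z_j$ converges there by Vitali's theorem. The limit is injective on the upper side and its derivative is a square. By (O), that derivative does not vanish at $0$. Then (4) bounds $\phi_j$ on a smaller disc.

Suppose instead that, along a subsequence, there are points $x_j+i\varepsilon_j\in E_j$ tending to $0$.

*Step 1: an area bound.* The disc with centre $t$ and radius $\frac12\operatorname{Im}t$ has image area at least $\frac\pi4d_j(t)^2$. The total image area is bounded. Taking a maximal disjoint family of such discs centred in $E_j$, we see that $E_j$ is covered by a bounded number of hyperbolic balls of fixed radius, with centres in $E_j$.

*Step 2: choice of scale.* Let $y_j$ minimise $d_j(x_j+iy)$ over $\varepsilon_j\le y\le\frac18$. The number of disjoint discs of the above type centred on this segment tends to infinity, so the minimum tends to $0$. At both endpoints $d_j$ is bounded below. The distortion theorem therefore gives $y_j\to0$ and $y_j/\varepsilon_j\to\infty$.

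Put
$$Z_j(\xi)=\frac{z_j(x_j+y_j\xi)-z_j(x_j+iy_j)}{y_j\,z_j'(x_j+iy_j)}.$$
Integrating $|z_j''/z_j'|\le4/\operatorname{Im}t$ along hyperbolic geodesics gives
$$|Z_j'(\xi)|\le C\Big(\frac{1+|\xi|^2}{|\operatorname{Im}\xi|}\Big)^4\tag{7}$$
when $x_j+y_j\xi\in B_{1/4}^+$. A subsequence converges in the upper half-plane $\mathbb H$ to a univalent function $Z$. By the choice of $y_j$,
$$y\,|Z'(iy)|\ge1\qquad\text{for all }y>0.\tag{8}$$

*Step 3: $Z$ is rational.* We have $d_j(x_j+y_j\xi)\to0$ locally uniformly in $\mathbb H$. After passing to a subsequence, the rescaled centres from Step 1 therefore converge to points of $P\cup\{\infty\}$, where $P\subset\mathbb R$ is finite. The corresponding hyperbolic balls shrink to these points in the spherical metric.

By (5), on each compact subset of $\mathbb C\setminus P$ the function $Z_j$ is eventually holomorphic and satisfies (7) on both sides of $\mathbb R$. Apply the sub-mean-value inequality to $\log|Z_j'|$ on the disc about $\xi$ of radius $r_\xi=\frac12\min(1,\operatorname{dist}(\xi,P))$. This gives
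$$|Z_j'(\xi)|\le C(1+|\xi|)^8r_\xi^{-4}.$$
Thus $Z_j$ and the square roots of $Z_j'$ converge along a subsequence on $\mathbb C\setminus P$. Their limits have at worst poles on $P\cup\{\infty\}$. So $Z$ is rational, and $Z'$ is the square of a rational function.

*Step 4: contradiction.* All poles of $Z$ lie on $\mathbb R\cup\{\infty\}$, and they are simple by (O). The upper side of each pole covers asymptotically a half-plane. Injectivity in $\mathbb H$ therefore allows at most two poles, so $\deg Z\le2$. A rational map of degree $2$ has a point of local degree $2$, which (O) forbids.

Hence $Z$ is a Möbius map. But then $y|Z'(iy)|\to0$ as $y\to0$ if $Z$ is affine, and as $y\to\infty$ otherwise. This contradicts (8). ∎

**Lemma 3 (removable points).** Suppose $(z,\phi,\beta)$ satisfies the definition of a patch with $I$ replaced by $I\setminus\{0\}$, and $\int_I|z'|\,dt<\infty$. Then $z$ and $\phi$ extend holomorphically to $0$, and $z'(0)\neq0$.

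*Proof.* The two halves of $I$ give two meromorphic solutions $S_\pm$ of (6) in $B_1^+$. We show that they agree.

Since $z$ has finite Dirichlet integral, there are semicircles $|t|=r_k\to0$ whose images have lengths tending to $0$. Consider the path from $-\frac12$ to $\frac12$ along the real axis, with a detour over such a semicircle. Its image has bounded length. On the path, $\bar z$ solves (6) up to an error whose absolute integral tends to $0$. By Gronwall's inequality, the continuation of $S_-$ along it ends at $\overline{z(1/2)}+o(1)$. This value does not depend on $k$. Hence $S_-(\frac12)=S_+(\frac12)$, and $S_-=S_+$.

The proof of Lemma 1 now extends $z$ and $a$ to $B_1\setminus\{0\}$. It also gives (5), because the intervals used there avoid $0$. Finiteness of the area gives $d(t)\to0$ as $t\to0$. So $z$ is bounded near $0$, and the singularities of $z$ and $a$ are removable. Conclude by (O) and (4). ∎

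## 3. Proof of Theorem A

**Proposition 4.** Consider configurations whose discs converge to $M$ disjoint closed discs of positive radii. Assume that one circulation is fixed and nonzero. Assume also that either $\Omega=0$, or $|\Omega|+\max_k|q_k|^{-1}$ is bounded.

Then, along a subsequence, all parameters converge, and $f$ and $V\circ f$ converge holomorphically in a neighbourhood of the closed limit domain. The limit is a configuration or a pinched configuration.

*Proof.* If all discs lie in $|\zeta|<R_0$, the normalisation and injectivity of $f$ place the complement of $f(\{|\zeta|>R_0\})$ in $|z|\le2R_0$. So $f$ is locally bounded and converges along a subsequence to a univalent map. By (T), each $L_k$ is bounded below.

Let $q_*=\max_k|q_k|$, and suppose first that $\Omega/q_*\to0$. By the maximum principle, $(V\circ f)/q_*$ is bounded, so we may assume it converges. If $|q_l|=q_*$, then (2) bounds $|\gamma_l|/q_*$ below. Since $\gamma_l$ can be computed on a fixed contour in the $\zeta$-plane, the limit is not identically zero. By (1) and (T), every ratio $|q_k|/q_*$ is then bounded below. By (2), so is every $|\gamma_k|/q_*$.

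One circulation is fixed, so this argument excludes $q_*\to\infty$ under either hypothesis. When $\Omega=0$, it also shows that all the $|q_k|$ are comparable. In both cases, $V/q_k$ and $\Omega/q_k$ are bounded.

Proposition 2 now applies in a chart at each boundary point, with $\phi=(V\circ f)/q_k$ and $\beta=\Omega/q_k$. It gives the holomorphic convergence and $f'\ne0$ in the limit. In particular, the $L_k$ are bounded above. When $\Omega=0$, the fixed circulation then bounds all the $|q_k|$ below. The numbers $c=iV(\infty)$ and $\gamma_k$ also converge.

The limit $f$ is injective and open in $D$, so $f(D)\cap f(\partial D)=\emptyset$. The image of a loop surrounding only the $k$th disc therefore still separates $\Gamma_k$ from the other boundaries. Finally, if two boundary points have the same image, their fluid-side neighbourhoods have disjoint images. Their normals are thus opposite, and the contact is tangential. ∎

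Suppose that alternatives 1 and 2 of Theorem A fail. Then Proposition 4 applies to every sequence on the curve with $s\ge1$, which gives the bounds in alternative 3. By (3), $N_{\rm c}\to\infty$ along some sequence. A limit of that sequence cannot be injective on $\overline D$, so it is pinched. This proves Theorem A. ∎

From now on, convergence of configurations means smooth convergence up to the boundary. By Proposition 4, the curves are continuous in this sense for $s>0$.

## 4. No return to small radius

We recall how the pair and tripole curves are constructed in [CWW, §§4, 6, 7]. One writes
$$f=\mathrm{id}+\rho^2\mathcal Z^\rho\mu,\qquad w\circ f=w^0+\rho\,\mathcal Z^\rho\nu,\qquad \rho Q_k=\rho^2q_k^2-\frac{\gamma_k^2}{4\pi^2}.$$
Here $w^0$ is the point vortex potential, $\mathcal Z^\rho$ is the Cauchy integral over the circles, and $\mu_k,\nu_k$ are real densities of mean zero on the unit circle. The problem becomes a real-analytic equation for $(\mu,\nu,Q,\lambda)$ in Hölder spaces, with parameter $\rho$. We use two facts.

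**(F1)** [CWW, Corollaries 6.5 and 6.6]. Each curve starts with an *initial arc* parametrised by $\rho$, on which the linearisation is invertible. This arc contains all symmetric solutions with $(\mu,\nu,Q,\lambda-\lambda_0,\rho)$ small.

**(F2)** The linearisation is semi-Fredholm at every configuration [CWW, Lemma 7.1]. Each curve is the Dancer–Buffoni–Toland continuation $p$ of its initial arc, stopped at the first time the quantity in (3) blows up. Such a path has two standard properties ([BT, Theorem 9.1.1]; see [CWW, Theorem 2.8] for this setting):

* It is periodic, or it eventually leaves every compact set of solutions at which the linearisation is semi-Fredholm.
* If $p(s_1)=p(s_2)$ with $s_1\ne s_2$ at a point with invertible linearisation, then $p$ is periodic and $s_2-s_1$ is a multiple of its period.

**Lemma 5.** Consider a sequence of symmetric tripoles, or of symmetric pairs with $\Omega,q>0$, normalised as in §1 and with $\rho\to0$. Then
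$$F_k(\sigma):=\frac{f(\zeta_k+\rho\sigma)-\zeta_k}{\rho}\to\sigma\quad\text{smoothly on }|\sigma|=1,$$
and the configurations eventually lie on the initial arc.

*Proof.* *Size of the cores.* Write $f(\zeta)=\zeta+\rho\sum_kh_k\big(\rho/(\zeta-\zeta_k)\big)$, with $h_k$ holomorphic in $B_1$ and $h_k(0)=0$. Let $N^2=\max_k\frac1\pi\int_{B_1}|h_k'|^2$. Then
$$F_k(\sigma)=\sigma+h_k(1/\sigma)+r_k(\sigma),$$
where, on bounded sets, $r_k$ is holomorphic with $r_k=O(\rho N)$ and $r_k'=O(\rho^2N)$.

Since the cores have nonnegative area, the area formula gives $N\le1+C\rho^2N$. Thus $N$ is bounded. By injectivity, $\Gamma_k$ is enclosed by the image of $|\zeta-\zeta_k|=2\rho$, so it lies within $O(\rho)$ of $\zeta_k$. Also $L_k\gtrsim\rho$, because $F_k'$ has mean $1+o(1)$ on the unit circle.

*Parameters.* Let $\alpha_k$ be the measure $q_k\,d\ell$ on $\Gamma_k$ plus $2\Omega$ times area on the $k$th core. It has one sign, and its mass is $\gamma_k$. By (1) and Green's formula, $\oint_{\Gamma_k}gV\,dz=i\int g\,d\alpha_k$ for $g$ holomorphic near the core. Cauchy's formula then gives
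$$V=\sum_kV_k,\qquad V_k(z)=\frac1{2\pi}\int\frac{d\alpha_k(z')}{z-z'}.$$
Computing $\oint_{\Gamma_1}V^2dz$ from this decomposition and directly from (1) yields
$$\int(V-V_1)\,d\alpha_1=\Omega\int\bar z\,d\alpha_1.$$
For the pair, this gives $\Omega=1/(4\pi)+O(\rho)$. For the tripole, it gives $\gamma_2=-1+O(\rho)$. So $\lambda\to\lambda_0$, and $V-V_k=O(1)$ near $\Gamma_k$.

Now (2) gives $|q_k|\lesssim1/\rho$. Conversely, $|V_k|\le|q_k|+C$ outside the $k$th core. Integrating $V_k$ over a circle of radius $C\rho$ gives $|q_k|\gtrsim1/\rho$.

*Shape.* Apply Proposition 2 to $F_k$, with $\phi=(V-\Omega\bar\zeta_k)/q_k$ and $\beta=\rho\Omega/q_k\to0$. Let $(F,u)$ be a subsequential limit of $(F_k,\phi)$. Then $F=\sigma+O(1/\sigma)$ and $u=O(1/\sigma)$ at infinity, and $u=\overline{\sigma F'}/|F'|$ on the circle.

The bounded holomorphic function $\sigma uF'$ equals $|F'|$ on the circle, so it is constant. Thus $|F'|$ is constant on the circle. Since $F'$ has no zeros, $F'\equiv1$. Hence $h_k\to0$ smoothly.

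*Rate.* Fix an integer $p\ge1$, and let $\epsilon=\max_k\|h_k'\|_{H^p(\partial B_1)}\to0$. With $e=F_k'-1$, we have in $H^p$
$$\bar n=\bar\sigma\big(1+\tfrac12(\bar e-e)\big)+O(\|e\|^2).$$
The positive-frequency part of $\bar n$ is therefore $-\frac12\sigma\,\overline{h_k'(\bar\sigma)}+O(\epsilon^2+\rho^2)$.

On the other hand, $\bar n=(V\circ f-\Omega\bar f)/q_k$. Since $V\circ f=O(1)$ on $|\zeta-\zeta_k|=\frac12$, its positive-frequency part on $|\sigma|=1$ is $O(\rho)$. The same holds for $\Omega\bar f$. So the positive-frequency part of $\bar n$ is $O(\rho^2)$. Thus $\epsilon\lesssim\epsilon^2+\rho^2$, and $\epsilon=O(\rho^2)$.

It follows that $\mu_k=-2\rho^{-1}\operatorname{Re}h_k(\bar\sigma)\to0$ smoothly. The kinematic equation of [CWW, §4.2] now says that $\operatorname{Re}(\sigma\mathcal Z_k^\rho\nu')\to0$, where $\mathcal Z^\rho_k$ is the trace on the $k$th circle. The operator on the left tends to an isomorphism [CWW, §6.1], so $\nu\to0$. The Bernoulli equation of [CWW, §4.3] expresses $Q$ as a continuous function of $(\mu,\nu,\lambda,\rho)$ that vanishes at $(0,0,\lambda_0,0)$. So $Q\to0$, and (F1) applies. ∎

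**Corollary 6.** The tripole curve satisfies $\inf_{s\ge1}\rho>0$ and eventually leaves every compact set of configurations. The same holds for the pair curve, provided $\Omega,q>0$ along it.

*Proof.* Suppose the infimum is $0$. Each small radius $r$ is attained at a time $s_1(r)$ on the initial arc, and again at a first time $s_2(r)>1$. By Lemma 5, $p(s_1(r))=p(s_2(r))$. The difference $s_2(r)-s_1(r)$ is strictly decreasing in $r$, so it takes uncountably many values. This contradicts (F2).

If $p$ is never stopped, it is not periodic, because it starts at $\rho=0$. Then (F2) gives the second claim. If $p$ is stopped at a finite time, it converges to a solution that, by (3), is not a configuration. The claim follows in this case too. ∎

## 5. Monotone pairs

For a symmetric pair, put $\beta=\Omega/q$, $\phi=V/q$ and $m=1/(\pi q)$. Then $\phi=\bar n+\beta\bar z$ on $\Gamma=\Gamma_1\cup\Gamma_2$, and $\phi=m/z+O(z^{-3})$ at infinity. Let $\kappa$ be the curvature, positive for a convex core. Integrating and differentiating the boundary condition give
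$$2\pi m=\int_\Gamma(1+\beta\,z\cdot n)\,d\ell=2(L_1+2\beta A_1),\tag{9}$$
$$\phi_z\,dz^2=(\kappa+\beta)\,d\ell^2\quad\text{on }\Gamma.\tag{10}$$

We always have
$$\beta\ne0,\tag{11}$$
even for pinched pairs. Otherwise $\oint_{\Gamma_1}\phi^2dz=-\oint_{\Gamma_1} d\bar z=0$. Deforming the contour to the imaginary axis, where $\phi$ is imaginary, gives instead $i\int|\phi(iy)|^2dy\ne0$.

Write $z=x+iy$, and consider the harmonic functions
$$J=-\operatorname{Im}(z\phi),\qquad X=\operatorname{Re}\phi-\beta x.$$
On $\Gamma$ we have $J=-\frac12\partial_\ell|z|^2$ and $X=\partial_\ell y$. By (10), $\phi_zn=-(\kappa+\beta)\bar n$. Direct differentiation then shows that both functions satisfy
$$\partial_nv+(\kappa+2\beta)v=0\quad\text{on }\Gamma.\tag{12}$$
The function $J$ vanishes on both axes and at infinity. It is not identically zero, since $z\phi$ equals $0$ at the origin and $m$ at infinity.

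**Lemma 7.** Let $G$ be the first quadrant of $\{|\zeta\pm1|>\rho\}$ with $\rho<1$, or of the exterior of the unit disc. Let $v\not\equiv0$ be harmonic near the closure of $G$ in the Riemann sphere, and zero on the axes. On the circular part of $\partial G$, suppose that $v\ge0$ and that $v$ satisfies a homogeneous Robin condition with smooth coefficient.

Then $v>0$ in $G$ and on the open circular arc. Its restriction to the arc has simple zeros at both ends.

*Proof.* Positivity follows from the maximum principle and Hopf's lemma. At an endpoint, choose a Möbius coordinate $\xi_1+i\xi_2$ in which $G$ is locally the first quadrant and the arc is $\xi_1=0$. The leading Taylor term of $v$ is a multiple of $\operatorname{Im}(\xi_1+i\xi_2)^k$, and positivity forces $k\le2$. If $k=2$, then on the arc $v=O(\xi_2^3)$, while its normal derivative is of exact order $\xi_2$. This contradicts the Robin condition. ∎

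Let $\Gamma^+$ be the open upper half of $\Gamma_1$, and let $G$ now denote the fluid in the first quadrant. Call a pair *monotone* if $\beta>0$ and $J>0$ on $\Gamma^+$. Then $J>0$ in $G$, and $q,\Omega>0$ by (9).

**Lemma 8.** Every pair on the curve is monotone.

*Proof.* For small $s$ we have $\Omega>0$, and $q>0$ by (2). By (11), $\beta>0$ along the whole curve. By Lemma 5, $J(f(1+\rho e^{i\theta}))\to\sin\theta$ in $C^1$ as $s\to0$. So the pair is monotone for small $s$.

By Lemma 7, the condition $J\ge0$ on $\Gamma^+$ implies strict positivity with simple zeros at the ends. The set of $s$ for which it holds is therefore both open and closed. ∎

**Lemma 9.** A monotone pair has the following properties.

(i) $\kappa+\beta>0$.

(ii) If $\eta\not\equiv0$ is Lipschitz on $\overline G$, has bounded support and vanishes on the axes, then
$$\int_{\Gamma^+}(\kappa+2\beta)\eta^2\,d\ell<\int_G|\nabla\eta|^2.\tag{13}$$

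(iii) Along $\Gamma^+$, the height $y$ first increases and then decreases.

*Proof.* (i) The fluid together with $\infty$ is conformally an annulus, whose double is a torus. By (10), the quadratic differential $\phi_z\,dz^2$ extends to this torus by reflection. Its only poles are double poles at $\infty$ and at the mirror point, so it has exactly four zeros.

On the imaginary axis, $\phi$ is imaginary and vanishes at $0$ and $\infty$. Rolle's theorem gives zeros of $\phi_z$ at two points $\pm iy_*$. These and their mirror points account for all four zeros. So $\kappa+\beta$ never vanishes. Its integral over $\Gamma_1$ is $2\pi+\beta L_1>0$.

(ii) If $\eta$ vanishes near the axes, integration by parts and (12) give
$$\int_G|\nabla\eta|^2-\int_{\Gamma^+}(\kappa+2\beta)\eta^2\,d\ell=\int_GJ^2\,|\nabla(\eta/J)|^2.$$
In general, apply this to $(|\eta|-\epsilon)_+$ and use Fatou's lemma. Equality in (13) would make $|\eta|$ a multiple of $J$, which is impossible because its support is bounded.

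(iii) Let $r_0<r_1$ be the real points of $\Gamma_1$. By Hopf's lemma, $J_y>0$ on $(0,r_0)$ and $(r_1,\infty)$. So $x\phi(x)$ is strictly decreasing on both intervals. Hence $X<0$ on $(0,r_0]$.

On $[r_1,\infty)$, the function $xX=x\phi-\beta x^2$ decreases from $r_1$ to $-\infty$. So there $X$ is positive exactly on an interval $[r_1,x_*)$. Also, $X=0$ on the imaginary axis, and $X=x(-\beta+O(|z|^{-2}))$ at infinity. Thus $\{X>0\}\cap\overline G$ is bounded.

Every bounded component $W$ of $\{X\ne0\}\cap\overline G$ meets the real axis. Otherwise $\eta=X\mathbf 1_W$ would be admissible in (ii), and (12) would give equality in (13). It follows that $\{X>0\}\cap\overline G$ is connected.

Suppose that $X(z_0)>0$ with $z_0\in\Gamma^+$. Join $z_0$ to $r_1$ by a simple arc through $G$ on which $X>0$. Together with the part of $\Gamma^+$ from $r_1$ to $z_0$, this arc bounds a region. A component of $\{X<0\}$ in that region would be bounded and would miss the real axis. So $X\ge0$ on $\Gamma^+$ between $r_1$ and $z_0$. Since $X=\partial_\ell y$ is analytic and not identically zero, (iii) follows. ∎

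**Lemma 10.** Fix $0<\rho_0<\rho_1<1$. For monotone pairs with $\rho_0\le\rho<1$, the quantities $\beta$, $\sup|\phi|$, $m$ and $1/m$ are uniformly bounded. The monotone pairs with $\rho_0\le\rho\le\rho_1$ form a compact set.

*Proof.* In (13), use the function given in conformal variables by $\eta=(1-2|\zeta-1-i\rho|/\rho)_+$. Its Dirichlet integral is at most $\pi$. By Lemma 9(i), we get $\beta\ell_0\le4\pi$, where $\ell_0$ is the length of the image of the boundary arc $|\zeta-1-i\rho|\le\rho/4$.

By (T) and compactness of the normalised maps $f$, the length $\ell_0$ is bounded below. So $\beta$ is bounded. The maximum principle then bounds $\phi$, and hence $m$. Formula (9) bounds $m$ below.

If also $\rho\le\rho_1$, Proposition 4 applies. In the limit $\beta>0$ by (11), and $J>0$ on the open upper semicircle by Lemma 7. Thus $|f(1+\rho e^{i\theta})|$ is strictly decreasing on $[0,\pi]$.

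The function $\operatorname{Im}f(1+\rho e^{i\theta})$ is analytic, nonconstant and zero at both ends. By Lemma 9(iii), it is first nondecreasing and then nonincreasing. It is therefore positive on $(0,\pi)$. By symmetry, $f$ is injective on each circle. So the limit is not pinched, and it is a monotone pair. ∎

Lemmas 8 and 9 prove Theorem B(b). Corollary 6 and Lemma 10 prove Theorem B(a).

## 6. The limit: proof of Theorem B(c)

Take any sequence of monotone pairs with $\rho_j\to1$. It suffices to show that a subsequence has the stated limit. By Lemma 10, we may assume that $\beta_j\to\beta\ge0$ and $m_j\to m>0$. We may also assume that $f_j$ and $\phi_j\circ f_j$ converge in $D_1=\{|\zeta\pm1|>1\}$. By Proposition 2, the convergence is holomorphic across $\partial D_1\setminus\{0\}$.

**Step 1: the limit is analytic.** The function $\omega=\cot(\pi/(2\zeta))$ maps $D_1$ conformally onto $\{|\omega|>1\}$. The two cusps at $\zeta=0$ correspond to $\omega=\pm i$. Write the limits as $z(\omega)$ and $\phi(\omega)$. In this section, primes denote derivatives in $\omega$. At infinity,
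$$z\sim R\omega,\qquad\phi\sim\frac m{R\omega},\qquad R=\frac\pi2.$$

The limit boundary has finite length by (9) and Fatou's lemma. By Lemma 3, $z$ and $\phi$ are holomorphic across the whole unit circle, with $z'\neq0$. The first equality in (9), as well as (10) and (12), therefore holds for this single immersed curve.

The function $\omega^2z'\phi'$ is bounded and holomorphic, and it is real on the circle by (10). It is thus constant:
$$\omega^2z'\phi'=-m,\qquad\text{and so}\qquad(\kappa+\beta)|z'|^2=m\ \text{ on }|\omega|=1.\tag{14}$$

**Step 2: the limit is an H-state.** We claim that, for some $b\in[0,\frac19]$,
$$z=R\omega\,\frac{\omega^2+9b}{\omega^2+b},\qquad \phi=\frac m{R\omega}\,\frac{\omega^2-b/3}{\omega^2-3b},\qquad \beta R\le\frac12.\tag{15}$$

We know that $J\ge0$ in the first quadrant. Suppose first that $J\equiv0$. Then $z\phi=m$, and (14) gives $z=R\omega$, which is the case $b=0$. The non-strict form of (13) passes to the limit for test functions with compact support away from the axes. Apply it to $(-\operatorname{Im}\omega^{-2}-\epsilon)_+$ and let $\epsilon\to0$. The result is $1+2\beta R\le2$, as claimed.

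Now suppose that $J\not\equiv0$, so that Lemma 7 applies to $J$. Put $H=\omega z''/z'$. On $\omega=e^{i\theta}$,
$$1+\operatorname{Re}H=\kappa|z'|=\frac m{|z'|}-\beta|z'|,\qquad\partial_\theta\log|z'|=-\operatorname{Im}H.$$
Differentiate the first identity in $\theta$ and use the Cauchy–Riemann equations. This gives
$$\partial_{|\omega|}\operatorname{Im}H=-\Big(\frac m{|z'|}+\beta|z'|\Big)\operatorname{Im}H=-(\kappa+2\beta)\,|z'|\operatorname{Im}H.$$
Thus $\operatorname{Im}H$ satisfies (12). It also vanishes on the axes.

The ratio $\operatorname{Im}H/J$ is continuous on the closed quarter circle, because $J$ has simple zeros at the ends. Let $t_0$ be its maximum. If $t_0J-\operatorname{Im}H$ were not identically zero, Lemma 7 would make the ratio strictly less than $t_0$ on the whole closed arc. Hence $\operatorname{Im}H=t_0J$. Comparing values at infinity, we get
$$\frac{\omega z''}{z'}=\Lambda\Big(\frac{z\phi}m-1\Big)\qquad\text{for some }\Lambda\in\mathbb R.\tag{16}$$

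Write $z=R\omega\,(1+\sum z_k\omega^{-k})$, where $k=2,4,\dots$ and the $z_k$ are real. By (14), $\phi/m$ is determined by $z$. The coefficients of $\omega^{-k}$ in $H$ and in $z\phi/m-1$ are respectively
$$k(k-1)z_k\qquad\text{and}\qquad\frac{2k}{k+1}z_k,$$
plus polynomials without constant term in the earlier coefficients.

If $z_k$ is the first nonzero coefficient, the leading term of $J$ at infinity is a positive multiple of $z_k|\omega|^{-k}\sin(k\arg\omega)$. Positivity of $J$ forces $k=2$ and $z_2>0$. Then (16) gives $\Lambda=\frac32$. For $k>2$, the coefficient $z_k$ enters (16) with the nonzero factor $k(k^2-4)/(k+1)$. So $z$ is uniquely determined by $z_2$.

The functions in (15) have $z_2=8b$, and they satisfy
$$z'=R\Big(\frac{\omega^2-3b}{\omega^2+b}\Big)^2,\qquad \omega^2z'\phi'=-m,\qquad H=\frac{16b\,\omega^2}{(\omega^2+b)(\omega^2-3b)}=\frac32\Big(\frac{z\phi}m-1\Big).$$
They are therefore our limit, for some $b>0$. An odd injective function on $|\omega|>1$ has no zeros there, so $b\le\frac19$.

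The boundary condition at $\omega=1$ and at $\omega=i$ reads
$$\frac mR\,\frac{1\mp b/3}{1\mp3b}=1+\beta R\,\frac{1\pm9b}{1\pm b}.$$
For $0<b\le\frac19$, this linear system has the unique solution
$$\beta R=\frac{1-b^2}{2+6b^2},\qquad\frac mR=\frac{3(1-9b^2)}{2+6b^2}.\tag{17}$$
This proves (15). These maps are the two-fold H-states of [CNK].

**Step 3: the waist closes.** Let $y_0=|z(i)|=R(1-9b)/(1-b)$. Then $y_0\le R$, so $\beta y_0\le\frac12$. Consider the arcs
$$\Gamma_j^\epsilon=\{f_j(1+\rho_je^{i\theta}):|\theta-\pi|\le\epsilon\}.$$
Away from these arcs and their mirror images, the boundaries converge smoothly. Compare (9) for the pairs with (9) for the limit. Since $m_j\to m$, we obtain
$$\lim_{\epsilon\to0}\ \lim_{j\to\infty}\int_{\Gamma_j^\epsilon}(1+\beta_j\,z\cdot n)\,d\ell=0.$$

By monotonicity, $|z|$ is largest on $\Gamma_j^\epsilon$ at its endpoints. In the same iterated limit, these endpoints tend to $\pm iy_0$. So the integrand is at least $\frac13$ for small $\epsilon$ and large $j$, and the length of $\Gamma_j^\epsilon$ tends to $0$ in the iterated limit.

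It follows that $y_0=0$, that is, $b=\frac19$. It also follows that the boundary parametrisations converge uniformly.

By (17), $\beta R=\frac{10}{21}$ and $m/R=\frac97$. Therefore
$$q_j\to\frac1{\pi m}=\frac{14}{9\pi^2},\qquad\Omega_j\to\frac\beta{\pi m}=\frac{40}{27\pi^3}.$$
Substituting $\omega=\cot(\pi/(2\zeta))$ in $z=R\omega(\omega^2+1)/(\omega^2+\frac19)$ gives $f_*$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

By Corollary 6 and Theorem A, it remains to exclude a sequence of tripoles with $\rho\to\frac12$. The $q_k$ are continuous and nonzero along the curve, so $q_2<0<q_1=q_3$.

Divide $V$ and the $q_k$ by $\max_k|q_k|$, so that $|V|\le1$. Pass to limits of $f$, $V\circ f$ and the $q_k$. The limit domain, the exterior of three collinear tangent discs, is connected.

Proposition 2 applies at the top of a circle with $|q_k|=1$, so the limit of $V\circ f$ is not identically zero. By (T), no $q_k$ tends to $0$. Proposition 2 therefore gives smooth convergence near the tops of all three circles.

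The function $\psi=\operatorname{Re}\int V\,dz$ is single-valued, harmonic and even. It is constant on each $\Gamma_k$, where $\partial_n\psi=q_k$. Normalise it so that $\psi=0$ on $\Gamma_1\cup\Gamma_3$, and let $\psi_2$ be its value on $\Gamma_2$.

For $|\operatorname{Im}\zeta|<\epsilon$, the horizontal segments joining the first two circles have length at most $1-2\rho+C\epsilon^2$. Since $|\nabla\psi|\le1$, each has an image of length at least $|\psi_2|$. These images fill a region of bounded area, so the Cauchy–Schwarz inequality gives
$$\epsilon\,\psi_2^2\le C(1-2\rho+\epsilon^2).$$
Letting $\rho\to\frac12$ and then $\epsilon\to0$ shows that $\psi_2\to0$.

At infinity, $\psi$ is a multiple of $\log|z|$ plus a bounded function. By the maximum principle, along a subsequence either $\psi\ge-|\psi_2|$ throughout the fluid, or $\psi\le|\psi_2|$ throughout the fluid. So the limit of $\psi$ vanishes on the boundary near the tops of the circles, and has the same sign near all three. This contradicts $\lim q_2<0<\lim q_1$. ∎
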